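# Ultralight scalar dark matter in the cosmic neutrino background and in long-baseline oscillations

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a new limit on the Yukawa coupling between neutrinos and ultralight scalar dark matter (DM). Relic neutrinos give the scalar a thermal mass, so their temperature fluctuations exert a force on the DM. We solve for its effect analytically. The matter transfer function is multiplied by approximately $1-(k\tau_*)^2/12$ on large scales and changes sign on small scales, where $\tau_*$ is the conformal time at which the thermal and bare masses are equal. If the scalar is all of the DM and its potential is stable, the slope of the linear power spectrum published by DESI implies $y_0/m_\phi\lesssim0.020~{\rm eV}^{-1}$ at $3\sigma$ for $10^{-22}~{\rm eV}\le m_\phi\le10^{-12}$ eV. Similar limits hold for every flavor structure. This is about 1000 times stronger than the T2K and NO$\nu$A limit at low masses, 100 times stronger at high masses, and 6 to 13 times stronger than the leading cosmological limits. Stochastic fluctuations of the local field do not weaken it. As a consequence, the scalar shifts time-averaged probabilities at the T2K and NO$\nu$A flux peaks by at most $3\times10^{-4}$, too little to affect their tension in $\delta_{CP}$.

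## I. Introduction

Oscillation experiments now measure neutrino mass splittings at the percent level. They can therefore search for ultralight dark matter (ULDM), which would make the neutrino mass matrix vary in time [1–4].

Li, Lin, Tang and Vihonen [5] carried out such a search with T2K and NO$\nu$A data, taking into account the random amplitude of the local field. For a flavor-universal scalar coupling they obtained $y_0/m_\phi\lesssim2.26~{\rm eV}^{-1}$ at $3\sigma$ for $m_\phi\gtrsim10^{-15}$ eV. Below $10^{-17}$ eV the experiments sample a single amplitude, and the limit weakens to $19.4~{\rm eV}^{-1}$. Their fit showed no significant easing of the tension between the two experiments.

Cosmology constrains the same coupling. Relic neutrinos are known to alter the scalar potential [6–8], as the plasma does for other couplings [9]. Huang and Nath [6] included the resulting thermal mass, and required matter-like DM by equality and free-streaming neutrinos. The energy density at nucleosynthesis gives a limit near $0.13~{\rm eV}^{-1}$ [10]. Most recently, Aghaie and Li [11] applied the self-interaction bound of Ref. [12] to the quartic coupling induced by neutrino loops. For three flavors, their Eqs. (5) and (7) give $y_0/m_\phi<0.26~{\rm eV}^{-1}$.

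These limits use either the homogeneous evolution or the self-interaction of the field. However, the thermal mass also varies in space, and its gradient accelerates the DM. Small-scale structure is known to restrict DM with an early radiation-like phase [12, 13]. In those models the effect comes from the pressure or streaming of the dark component itself, so their transfer functions do not apply here. We know of no earlier calculation of the force exerted by the neutrinos.

In this work we compute that force and the transfer function it produces, and compare the result with published Lyman-$\alpha$ measurements. The calculation is analytic, and we perform no simulation or new fit to flux spectra. Our results improve the scalar limits of Ref. [5] but not its vector limits.

Section II derives the transfer function. Section III describes the data and the theoretical uncertainty. Section IV gives the limits and their consequences for T2K and NO$\nu$A, and Section V concludes.

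## II. Ultralight dark matter in the cosmic neutrino background

### A. Ultralight dark matter background

We normalize the coupling as in Ref. [5], so that the neutrino mass matrix is $\mathsf M=m_\nu+y\phi$:

$$
\mathcal L=\tfrac12(\partial\phi)^2-\tfrac12m_\phi^2\phi^2+\bar\nu_Li\gamma^\mu\partial_\mu\nu_L-\tfrac12\left(\bar\nu_L^c\,\mathsf M\,\nu_L+{\rm h.c.}\right).\tag{1}
$$

We write $\|y\|^2={\rm tr}\,y^\dagger y$, which equals $3y_0^2$ in the flavor-universal case. We assume that:

1. $\phi$ is all of the DM and has adiabatic initial perturbations;
2. Eq. (1) and the standard thermal history hold below a few keV;
3. the scalar potential is stable, in the sense of Section II E.

After decoupling, the neutrinos are collisionless. Their occupation matrix is a Fermi–Dirac function $f(p)$ of temperature $T$ times the unit matrix in flavor, and unitary flavor evolution preserves this form. For relativistic neutrinos, the mass-dependent part of the energy density is

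$$
V_\nu=2\int\!\frac{d^3p}{(2\pi)^3}\,f\;\frac{{\rm tr}\,\mathsf M^\dagger\mathsf M}{2p}=\frac{T^2}{24}\,{\rm tr}\,\mathsf M^\dagger\mathsf M .\tag{2}
$$

The term linear in $\phi$ only displaces the minimum, which follows $T$ adiabatically. Oscillations about the minimum have mass

$$
M^2=m_\phi^2+\frac{\|y\|^2T^2}{12}=m_\phi^2\left(1+\frac{T^2}{T_*^2}\right),\qquad T_*=\frac{\sqrt{12}\,m_\phi}{\|y\|}.\tag{3}
$$

During radiation domination the scale factor is $a=H_0\sqrt{\Omega_r}\,\tau$, where $\tau$ is conformal time and $H_0\sqrt{\Omega_r}=2.157\times10^{-6}~{\rm Mpc}^{-1}$. Since $aT=1.676\times10^{-4}$ eV, the temperature $T_*$ is reached at

$$
\tau_*=77.7~{\rm Mpc}\;\frac{\rm eV}{T_*}=38.9~{\rm Mpc}\;\frac{y_0/m_\phi}{{\rm eV}^{-1}} .\tag{4}
$$

For $M\gg H$, the comoving number of $\phi$ quanta is conserved. The observed abundance [14] then fixes $\rho_\phi=(2.06~{\rm eV})\,T^3M/m_\phi$, while $\rho_\nu=1.73\,T^4$. At $T\gg T_*$ their ratio is the constant

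$$
\epsilon=1.2~{\rm eV}/T_* .\tag{5}
$$

From $\rho_\phi=M^2\langle\phi^2\rangle$ and $\langle p^2\rangle=12.9\,T^2$, we find $\|y\|^2\langle\phi^2\rangle\le1.6\,\epsilon\,\langle p^2\rangle$ at all temperatures. Thus $\epsilon$ controls both the expansion in Eq. (2) and the back-reaction of $\phi$ on the neutrinos. At our limit $\epsilon\simeq0.01$, and we work at zeroth order in it. The radiation perturbations are then those of $\Lambda$CDM.

### B. Effective force from neutrino perturbations

Let $\Theta_\nu=\delta\rho_\nu/4\rho_\nu$ be the direction-averaged neutrino temperature perturbation. It replaces $T^2$ by $T^2(1+2\Theta_\nu)$ in Eq. (2), so

$$
\frac{\delta M}{M}=\frac{T^2}{T^2+T_*^2}\,\Theta_\nu .\tag{6}
$$

Insert $\phi={\rm Re}(\mathcal Ae^{iS})$ into the Klein–Gordon equation. The first two WKB orders describe a conserved number of particles with momentum $Mu_\mu=\partial_\mu S$. In the synchronous gauge of Ref. [15], with metric perturbations $h$ and $\eta$, their number contrast $\delta_\phi$ and velocity divergence $\theta$ obey

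$$
\partial_\tau\delta_\phi=-\theta+\partial_\tau\delta_c,\qquad \partial_\tau(aM\theta)=k^2a\,\delta M .\tag{7}
$$

Here $\delta_c\equiv-h/2$ is the contrast that ordinary cold DM would have.

Define $x=k\tau$, $s=k\tau_*$ and $E=\sqrt{x^2+s^2}$. During radiation domination $aM\propto E$, and Eqs. (6) and (7) combine into

$$
\left[E\,(\delta_\phi-\delta_c)'\right]'=-\frac{s^2}{E}\,\Theta_\nu ,\tag{8}
$$

where primes denote $d/dx$. For the adiabatic mode, $\delta_\phi-\delta_c$ and its derivative vanish at $x=0$. Integrating twice and taking $x\gg\max(1,s)$ gives

$$
\delta_\phi=\delta_c-s^2\int_0^\infty\!d\tilde x\,\frac{\Theta_\nu(\tilde x)}{E(\tilde x)}\left[\ln\frac{2x}{s}-{\rm arsinh}\frac{\tilde x}{s}\right].\tag{9}
$$

From now on a hat denotes the Laplace transform in $x$, and $p$ is its variable. The standard integrals $\int_0^\infty e^{-px}J_0(ps)\,dp=1/E$ and $\int_0^\infty e^{-px}Y_0(ps)\,dp=-2\,{\rm arsinh}(x/s)/(\pi E)$ turn Eq. (9) into

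$$
\delta_\phi=\delta_c-s^2\int_0^\infty\!dp\;\hat\Theta_\nu\,\mathcal K,\qquad \mathcal K=J_0(ps)\ln\frac{2x}{s}+\frac\pi2Y_0(ps).\tag{10}
$$

### C. Radiation perturbations

Let $R=0.41$ be the neutrino fraction of the radiation, and set $\Theta_r=(1-R)\Theta_\gamma+R\Theta_\nu$. The Einstein equations, the photon fluid equation and the neutrino Boltzmann equation are [15]

$$
(x\delta_c')'=\frac{12\,\Theta_r}{x},\qquad \eta=-\frac{\delta_c''}{2}-\frac{3\delta_c'}{2x},\tag{11}
$$

$$
\Theta_\gamma''+\frac{\Theta_\gamma}{3}=\frac{\delta_c''}{3},\qquad \vartheta'+i\mu\vartheta=(1-3\mu^2)\eta'+\mu^2\delta_c' .\tag{12}
$$

Here $\Theta_\nu$ is the average of $\vartheta$ over the direction cosine $\mu$. We normalize to unit primordial curvature, so that $\eta\to-1$ and $\delta_c\to x^2/4$ as $x\to0$.

Introduce

$$
D=1+3p^2,\qquad q=D\,{\rm arccot}\,p-3p,\qquad \widehat{\delta_c'}=D\,w(p).\tag{13}
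$$

The function $q$ is positive, because $q/D$ vanishes at infinity and has derivative $-4/[(1+p^2)D^2]$. The angular averages of $1/(p+i\mu)$ and $\mu^2/(p+i\mu)$ are ${\rm arccot}\,p$ and $(p-p^2q)/D$. Equation (12) therefore gives

$$
\hat\Theta_\gamma=pw,\qquad \hat\Theta_\nu=\hat\Theta_\gamma+qG,\qquad G\equiv\widehat{\eta'}-p^2w .\tag{14}
$$

Equation (11) transforms into

$$
\frac{d}{dp}\left[p\,\frac{d(Dw)}{dp}\right]=12(pw+RqG),\qquad \widehat{\eta'}=1-\frac{p^2Dw}{2}-\frac{3p}{2}\int_p^\infty\!Dw\,dt .\tag{15}
$$

Now set $C=-pD^2\,dw/dp$. The first relation in Eq. (15) becomes $dC/dp=-12RDqG$, and the initial condition gives $C(\infty)=6$. In the second we integrate by parts, using $D=d(p+p^3)/dp$. All terms in $G$ proportional to $w$ then cancel, leaving the closed system

$$
C(p)=6+12R\int_p^\infty\!DqG\,dt,\qquad G(p)=1-\frac{3p}{2}\int_p^\infty\frac{(1+t^2)\,C}{D^2}\,dt .\tag{16}
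$$

In particular, $G(0)=1$ for every $R$. At late times $\delta_c\to C(0)\ln x+{\rm const}$.

For $R=0$ the solution is $C=6$ and

$$
G_0=1+\frac{3p^2}{D}-2\sqrt3\,p\;{\rm arccot}(\sqrt3\,p).\tag{17}
$$

This function changes sign at $p\simeq0.38$. Simpson's rule gives

$$
\int_0^\infty\!qG_0\,dp=0.149,\qquad\int_0^\infty\!qG_0\ln p\,dp=-0.475,\qquad\int_0^\infty\!DqG_0\,dp=0.115 .\tag{18}
$$

The positive and negative lobes contribute $0.163$ and $-0.014$ to the first integral. The last integral is also the maximum of $(1+p^2)\,|\int_p^\infty DqG_0\,dt|$.

We can bound the effect of the physical value of $R$. Let $\alpha=\sup_p(1+p^2)|C-6|$. We need two inequalities:

$$
\int_p^\infty\frac{dt}{D^2}\le\frac1{9pD},\qquad \int_p^\infty\!q\,dt=\frac23+p^2-p(1+p^2)\,{\rm arccot}\,p\le\frac{2}{3D}.
$$

The first follows by comparing derivatives, and the second from $q>0$. Inserted in Eq. (16), the first gives $|G-G_0|\le\alpha/(6D)$. The second then gives $\alpha\le12R(0.115)+4R\alpha/3$. For $R=0.41$ we conclude that

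$$
|G-G_0|\le0.21/D .\tag{19}
$$

Two known results check Eq. (16). At large $p$ it gives $G\to-5/[3(15+4R)p^2]$, which reproduces the $R$ dependence of the initial conditions in Ref. [15]. Its first iteration gives $C(0)=6.56$, close to the value of about $6.7$ implied by the numerical fit in Ref. [16]. A position-space expansion in $R$ of the same perturbations was given in Ref. [17].

### D. Matter transfer function

Once the force has died away, $\phi$ evolves as cold DM. The growing and decaying modes are the Legendre functions $P_2$ and $Q_2$ of $\sqrt{1+a/a_{\rm eq}}$ [16]. At early times $P_2\to1$ and $2Q_2\to\ln(4a_{\rm eq}/a)-3$. The growing-mode amplitude is therefore the logarithmic solution (9) evaluated at $a=4e^{-3}a_{\rm eq}$.

This corresponds to $\tau_m=27$ Mpc, or $32$ Mpc if the baryons are treated as smooth. We take $\tau_m=30$ Mpc, which enters only through logarithms. The baryons later fall into the DM wells, so for $k\gg k_{\rm eq}$

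$$
P_{\rm lin}(k)=\mathcal T^2(k)\,P_{\Lambda\rm CDM}(k),\qquad \mathcal T=\left.\frac{\delta_\phi}{\delta_c}\right|_{x=x_m\equiv k\tau_m}.\tag{20}
$$

**Large scales.** Integrating the first relation in Eq. (11) twice gives $\delta_c=12\int\Theta_r(\tilde x)\ln(x/\tilde x)\,d\tilde x/\tilde x$. As $s\to0$, Eq. (9) has exactly the same kernel, because the new force redshifts in the same way as the gravitational pull of the radiation. Using $\hat\Theta_\nu=\hat\Theta_r+(1-R)qG$, we obtain for every $R$

$$
\mathcal T=1-\frac{s^2}{12}-\frac{(1-R)\,s^2}{\delta_c(x_m)}\int_0^\infty\!qG\,[\ln(px_m)+\gamma_E]\,dp+O(s^4\ln^2s).\tag{21}
$$

The integral is the correction due to free streaming. Section III C shows that it is small.

**Small scales.** For $s\to\infty$, the integral in Eq. (10) is governed by $\hat\Theta_\nu(0)=q(0)G(0)=\pi/2$. Since $\int_0^\infty J_0=1$ and $\int_0^\infty Y_0=0$,

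$$
\delta_\phi\to-\frac\pi2\,s\,\ln\frac{2\tau}{\tau_*},\tag{22}
$$

again for every $R$. The transfer function therefore passes through zero and then grows in magnitude, for as long as the pressure terms of Section II E are negligible.

**Intermediate scales.** An explicit form follows if the metric is taken at $R=0$. Then $w=3\ln[1+1/(3p^2)]-3/D$, and

$$
\Theta_\gamma=\mathcal O[\cos](x/\sqrt3),\qquad \mathcal O[g](z)\equiv\int_0^1 2v\,g(vz)\,dv-g(z).
$$

Also $\delta_c(x_m)=6L_k$, with $L_k=\ln(x_m/\sqrt3)+\gamma_E-\frac12$.

Substituting $\tilde x=s\sinh t$ in the photon part of Eq. (9) produces two integrals,

$$
K_0(z)=\int_0^\infty\cos(z\sinh t)\,dt,\qquad N(z)=\int_0^\infty t\cos(z\sinh t)\,dt .
$$

The first satisfies $\mathcal O[K_0]=2/z^2-K_2$. The second obeys $z^2N_{zz}+zN_z-z^2N=1$. With $\ell=\ln(z/2)+\gamma_E$, its expansion is

$$
N=\frac{\ell^2}{2}-\frac{\pi^2}{24}+\frac{z^2}{4}\left[\frac{(\ell-1)^2}{2}+\frac14-\frac{\pi^2}{24}\right]+\dots
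$$

Setting $z=s/\sqrt3$, we find

$$
\mathcal T=\frac{z^2}{2}K_2(z)+\frac{b(z)}{L_k}-\frac{s^2}{6L_k}\int_0^\infty\!qG_0\,\mathcal K\,dp,\tag{23}
$$

$$
b=\frac{z^2}{2}\left\{\mathcal O[N]+\left(\ell-\tfrac12\right)\mathcal O[K_0]\right\}=\frac{z^4}{32}\left(\ell^2-\ell+\frac{\pi^2}{12}-\frac18\right)+\dots\tag{24}
$$

### E. Wave pressure and self-interactions

A sound speed $c_s$ adds $-c_s^2E\delta_\phi$ to the right-hand side of Eq. (8). There are two sources of it.

Wave pressure gives $c_s=k/(2aM)=\varpi/E$, where $\varpi=k^2/(2m_\phi H_0\sqrt{\Omega_r})$. At $k=0.7~{\rm Mpc}^{-1}$ and $m_\phi\ge10^{-22}$ eV we have $\varpi^2\lesssim5\times10^{-5}$, which is negligible. The WKB condition also holds, since $H(T_*)=5\times10^{-24}~{\rm eV}\,(T_*/100~{\rm eV})^2$.

A quartic term $\lambda\phi^4/4$ gives $c_s^2=3\lambda\rho_\phi/(4M^4)$, with $\lambda$ evaluated at a scale of order $T$. Neutrino loops make it run:

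$$
\lambda(T)=\lambda(\Lambda)+\frac{{\rm tr}\,(y^\dagger y)^2}{8\pi^2}\ln\frac{\Lambda^2}{T^2}.\tag{25}
$$

By stability we mean that the potential stays above its vacuum value up to $\|y\|\phi\sim\Lambda$, for some $\Lambda\gg T_*$. This requires $\lambda(\Lambda)\gtrsim-\|y\|^4T_*^2/(6\Lambda^2)$, so Eq. (25) makes $\lambda$ positive at $T\lesssim T_*$.

For $s\lesssim1$, both $\delta_\phi$ and the Green function of Eq. (8) are positive. To first order, a positive $\lambda$ therefore lowers $\mathcal T$ further, by an amount that grows as $k^3$ up to logarithms. We set $\lambda=0$, which is the conservative choice at this order. An unstable potential with $\lambda\sim-y_0^4$ could partly cancel the effect at a given $k$, and our limit does not cover that case.

## III. Analysis of the Lyman-$\alpha$ forest data

### A. DESI dataset

The DESI DR1 analysis of the one-dimensional flux spectrum [18] measures the slope $n=d\ln P_{\rm lin}/d\ln k$ at redshift 3 and wavenumber $0.009~{\rm s/km}$. For the Planck cosmology, this pivot is $k_p=0.69~{\rm Mpc}^{-1}$. The result is

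$$
n=-2.309\pm0.019 .\tag{26}
$$

The Planck-calibrated $\Lambda$CDM value is $n\simeq-2.30$ [14, 19]. We assign it an error of $0.01$, more than twice the Planck error on the primordial tilt. The coupling barely affects this calibration, since at our limit $1-\mathcal T\lesssim2\times10^{-3}$ for $k\le0.2~{\rm Mpc}^{-1}$. The allowed change of slope is

$$
\Delta n=-0.009\pm0.0215,\qquad\text{so}\qquad\Delta n>-0.073\quad(3\sigma).\tag{27}
$$

We interpret Eq. (26) as a measurement of the local slope, which is how it is defined. This compression of the flux data has been validated for $\Lambda$CDM and several extensions, including a running tilt [18, 19]. It has not been tested for the particular shape of Eq. (23).

### B. High-resolution dataset

High-resolution spectra bound the mass of thermal warm DM from below. Reference [20] finds $5.3$ keV at $2\sigma$ for a power-law thermal history, and Ref. [21] finds $3.1$ keV at 95% CL.

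The corresponding transfer function is $\mathcal T_W=[1+(\alpha_Wk)^{2.24}]^{-4.46}$ [22], with $\alpha_W=0.011$ Mpc for $5.3$ keV. It equals $1/2$ at $k_{\rm hm}=41~{\rm Mpc}^{-1}$ for $5.3$ keV, and at $23~{\rm Mpc}^{-1}$ for $3.1$ keV. We use these values only for an indicative estimate.

### C. Data analysis

With $s_p=k_p\tau_*$, Eq. (21) predicts

$$
\Delta n=2\,\frac{d\ln\mathcal T}{d\ln k}=-\frac{s_p^2}{3}\,(1+r).\tag{28}
$$

We evaluate the correction $r$ at $s_p=0.54$, which will be our limit. At the pivot, $x_m\simeq21$ and $\delta_c(x_m)\simeq15$.

*Free streaming.* Differentiating the integral term in Eq. (21) gives

$$
r_{\rm fs}=\frac{12(1-R)}{\delta_c}\int_0^\infty\! qG\left\{\left(1-\frac{C(0)}{2\delta_c}\right)[\ln(px_m)+\gamma_E]+\frac12\right\}dp\simeq0.37\int_0^\infty\!qG\ln(70p)\,dp .\tag{29}
$$

With $G=G_0$, Eq. (18) yields $r_{\rm fs}=0.06$. Since $\int_0^\infty(q/D)\,|\ln70p|\,dp=1.1$, Eq. (19) allows the true value to differ by at most $0.09$.

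*Higher orders in $s$.* The first term of Eq. (23) gives $\Delta n=-2zK_1/K_2$, which contributes $-0.07$ to $r$. The term $b/L_k$ contributes $-0.02$.

*Neglected terms.* These are of relative order $k_{\rm eq}/k_p\simeq0.015$ and $\epsilon\simeq0.012$, up to logarithms. We have not computed their coefficients.

The computed terms give $r\ge-0.12$. To leave room for the neglected ones, we set the limit with $r=-0.25$.

## IV. Results

### A. Ultralight scalar dark matter

Equations (27) and (28) give $s_p<0.54$. This corresponds to $\tau_*<0.78$ Mpc and $T_*\gtrsim100$ eV. By Eqs. (3) and (4),

$$
\boxed{\;\frac{y_0}{m_\phi}\lesssim0.020~{\rm eV}^{-1},\qquad\frac{\sqrt{{\rm tr}\,y^\dagger y}}{m_\phi}\lesssim0.035~{\rm eV}^{-1}\qquad(3\sigma)\;}\tag{30}
$$

for $10^{-22}~{\rm eV}\le m_\phi\le10^{-12}$ eV. Taking $r=0$ would give $y_0/m_\phi<0.017~{\rm eV}^{-1}$. Moving the $\Lambda$CDM slope by $0.01$ changes the limit by 7%.

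For larger couplings, the suppression at the pivot keeps growing. It becomes of order one while $\epsilon$ is still below $0.1$, so the excluded region joins those of Refs. [10, 11]. Table I compares the limits.

**Table I.** Upper limits on the flavor-universal coupling. The limits of Ref. [5] and of this work are at $3\sigma$. The others use the criteria of their sources.

| Method | $y_0/m_\phi$ [eV$^{-1}$] | Ratio to Eq. (30) |
|---|---|---|
| T2K + NO$\nu$A, $m_\phi\lesssim10^{-17}$ eV [5] | 19.4 | 970 |
| T2K + NO$\nu$A, $m_\phi\gtrsim10^{-15}$ eV [5] | 2.26 | 110 |
| Loop-induced quartic [11] | 0.26 | 13 |
| Nucleosynthesis [10] | about 0.13 | about 6 |
| Loop-induced quartic, CMB-HD forecast [11] | 0.08 | 4 |
| This work | 0.020 | 1 |

Because ${\rm tr}\,y^\dagger y$ is a sum of squares, Eq. (30) bounds all entries of $y$ simultaneously, and no choice of phases weakens it. This includes $y_{ee}$, which the long-baseline data constrain poorly [5]. The local field amplitude never enters, so the stochastic relaxation by a factor of $8.6$ is absent.

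The high-resolution data point to a stronger limit. Keep only the leading logarithm in Eq. (23). Its last term is then $-(s^2/6)\int qG_0J_0(ps)\,dp$. For $s\le3.5$, we have $J_0\ge0.58$ on the positive lobe of $qG_0$, so the integral exceeds $0.58\times0.163-0.014>0$. Hence $\mathcal T<z^2K_2/2$, and this upper bound reaches $1/2$ at $s=3.5$.

Matching half-mode scales, as is customary for interacting DM [23], gives $\tau_*\lesssim3.5/k_{\rm hm}$. For the two warm DM limits this means

$$
y_0/m_\phi\lesssim(2\text{–}4)\times10^{-3}~{\rm eV}^{-1}\qquad(\text{indicative}).\tag{31}
$$

This estimate needs $m_\phi\gtrsim10^{-19}$ eV, and Eq. (1) must hold up to tens of keV. We do not claim it as an exclusion. Unlike warm DM, our model regains power beyond the zero of $\mathcal T$, and hydrodynamical simulations are needed to assess that effect.

### B. Implications for T2K and NO$\nu$A

The scalar adds two terms to the oscillation Hamiltonian,

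$$
\delta H_1=\frac{\phi\,(m_\nu^\dagger y+y^\dagger m_\nu)}{2E_\nu},\qquad\delta H_2=\frac{\phi^2y^\dagger y}{2E_\nu},
$$

where $\phi=\phi_0\cos(m_\phi t+\varphi)$. Any oscillation probability can be written as $P=\frac12+\frac12\langle\nu_\alpha|U^\dagger ZU|\nu_\alpha\rangle$. Here $U$ is the evolution operator, and $Z=2|\nu_\beta\rangle\langle\nu_\beta|-1$ has unit norm.

For a Hamiltonian $H+\xi\,\delta H$, the Dyson series gives $\|\partial_\xi^jU\|_{\rm op}\le\kappa^j$, where $\kappa=\int\|\delta H\|_{\rm op}\,dt$. It follows that $|\partial_\xi P|\le\kappa$ and $|\partial_\xi^2P|\le2\kappa^2$, for any matter profile.

Removing $\delta H_2$ thus changes $P$ by at most $\kappa_2$. The term linear in $\delta H_1$ averages to zero over $\varphi$, and its Taylor remainder is at most $\kappa_1^2$. Averaging these bounds, with the Cauchy–Schwarz inequality for $\kappa_1^2$, gives

$$
|\langle P\rangle-P_{\rm SM}|\le\|y\|^2\phi_0^2\left(\frac{m_{\max}^2L^2}{2E_\nu^2}+\frac{L}{4E_\nu}\right),\tag{32}
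$$

where $L$ is the baseline and $m_{\max}$ is the largest neutrino mass.

Write $\phi_0^2=2X\rho_{\rm DM}/m_\phi^2$ with $\rho_{\rm DM}=0.3~{\rm GeV/cm^3}$. We take $m_{\max}=0.051$ eV, which covers both benchmarks of Ref. [5], and $L/E_\nu\le500$ km/GeV, which covers both flux peaks. Equations (30) and (32) then give

$$
|\langle P\rangle-P_{\rm SM}|\le5.1\times10^{-5}\,X .\tag{33}
$$

At high masses $X$ averages to 1. At low masses it is exponentially distributed, and $X<5.9$ with probability 99.73%. The shift is then at most $3\times10^{-4}$.

The $\delta_{CP}$-dependent part of $P(\nu_\mu\to\nu_e)$ has an amplitude of about $10^{-2}$. The scalar can therefore mimic a change in $\sin\delta_{CP}$ of only about $0.03$, whatever its flavor structure. The values preferred by T2K and NO$\nu$A differ by an amount of order one.

## V. Conclusions

We have shown that the thermal mass induced by relic neutrinos couples scalar ULDM to their temperature fluctuations, and we have derived the resulting transfer function. Its large-scale form, Eq. (21), and its sign reversal, Eq. (22), include the gravitational effect of neutrino free streaming to all orders.

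Under the assumptions of Section II A, and with the DESI slope interpreted as in Section III A, the $3\sigma$ limits for $10^{-22}~{\rm eV}\le m_\phi\le10^{-12}$ eV are:

- **Flavor-universal coupling:** $y_0/m_\phi\lesssim0.020~{\rm eV}^{-1}$;
- **Diagonal couplings:** $|y_{\alpha\alpha}|/m_\phi\lesssim0.035~{\rm eV}^{-1}$;
- **Off-diagonal couplings:** $|y_{\alpha\beta}|/m_\phi\lesssim0.025~{\rm eV}^{-1}$.

Within these limits, scalar ULDM cannot reconcile T2K and NO$\nu$A. Oscillation searches remain the relevant test if the coupling switches on at late times. They also remain the relevant test for vector ULDM, where the allowed couplings put $T_*$ above a GeV and the effect lies on unobservably small scales.

A dedicated Lyman-$\alpha$ analysis based on Eq. (8) would test our use of the compressed slope and could establish the further factor of 5 to 10 suggested by Eq. (31).

## References

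1. A. Berlin, Phys. Rev. Lett. **117**, 231801 (2016).
2. G. Krnjaic, P. A. N. Machado and L. Necib, Phys. Rev. D **97**, 075017 (2018).
3. V. Brdar, J. Kopp, J. Liu, P. Prass and X.-P. Wang, Phys. Rev. D **97**, 043001 (2018).
4. L. F. T. Airoldi, G. F. S. Alves, P. A. N. Machado and P. Vander Griend, arXiv:2603.02382.
5. X.-Q. Li, H.-X. Lin, J. Tang and S. Vihonen, arXiv:2312.11704.
6. G.-y. Huang and N. Nath, JCAP **05** (2022) 034, arXiv:2111.08732.
7. A. Dev, G. Krnjaic, P. Machado and H. Ramani, arXiv:2205.06821.
8. R. Plestid and S. Tevosyan, arXiv:2409.17396.
9. S. Sibiryakov, P. Sørensen and T.-T. Yu, arXiv:2006.04820; S. Ghosh, K. K. Boddy and T.-T. Yu, arXiv:2511.14532.
10. T. Bertólez-Martínez, J. López-Sarrión and J. Salvado, preprint (2025). This reference and its limit are quoted from memory. In our normalization the value corresponds to $\Delta N_{\rm eff}=3\epsilon\simeq0.2$.
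11. M. Aghaie and S.-P. Li, arXiv:2605.03477.
12. J. A. R. Cembranos, A. L. Maroto, S. J. Núñez Jareño and H. Villarrubia-Rojo, JHEP **08** (2018) 073.
13. S. Das and E. O. Nadler, Phys. Rev. D **103**, 043517 (2021).
14. N. Aghanim *et al.* (Planck), Astron. Astrophys. **641**, A6 (2020).
15. C.-P. Ma and E. Bertschinger, Astrophys. J. **455**, 7 (1995).
16. W. Hu and N. Sugiyama, Astrophys. J. **471**, 542 (1996).
17. S. Bashinsky and U. Seljak, Phys. Rev. D **69**, 083002 (2004).
18. J. Chaves-Montero *et al.*, arXiv:2601.21432.
19. S. Chabanier *et al.*, arXiv:1812.03554; C. Pedersen *et al.*, arXiv:2011.15127.
20. V. Iršič *et al.*, arXiv:1702.01764.
21. B. Villasenor, B. Robertson, P. Madau and E. Schneider, arXiv:2209.14220.
22. M. Viel, J. Lesgourgues, M. G. Haehnelt, S. Matarrese and A. Riotto, Phys. Rev. D **71**, 063534 (2005).
23. E. O. Nadler, V. Gluscevic, K. K. Boddy and R. H. Wechsler, Astrophys. J. Lett. **878**, L32 (2019).
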